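\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ri}[1]{\mathfrak{o}_{#1}}
\newcommand{\Kbar}{\overline{K}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Dynamical Shafarevich Theorem]{A Short Proof of the Dynamical
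Shafarevich Theorem over Number Fields and Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Szpiro and West that admissible
rational maps of degree $d$, with at least three ramification points and
with differential good reduction outside a finite set of places, form
finitely many conjugacy classes. One argument covers number fields and
function fields of characteristic zero or $p>2d-2$. The coefficients of
such a map are, up to scaling, the only solution of a linear system built
from its ramification and branch points. This determines both the map and
a field of definition for it. No global models, moduli of point sets or
deformation theory are needed.
\end{abstract}

\keywords{arithmetic dynamics, Shafarevich theorem, good reduction, unit equation}
\subjclass[2010]{14G25, 37P45}

\maketitle

\section{Introduction}

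\subsection{Rational maps and dynamical systems}\label{ss:maps}

Fix an integer $d\geq2$. Throughout, $K$ is either a number field or the
function field of a smooth complete curve $X$ over a field $k$. In the
second case $k$ is algebraically closed or finite, and its characteristic
is zero or $p>2d-2$. Places are non-archimedean, and trivial on $k$. We
write $\ri{v}$ for the valuation ring of a place $v$, and we fix a finite
set $S$ of places of $K$.

A \emph{$K$-dynamical system} of degree $d$ is the class $[f]_K$ of a
degree $d$ morphism $f:\PP^1_K\to\PP^1_K$ under conjugation by
$\PGL_2(K)$. Let $e_f(x)$ be the ramification index of $f$ at
$x\in\PP^1(\Kbar)$, and put
\[
R_f=\{x: e_f(x)>1\},\qquad C_f=R_f\cup f(R_f).
\]
The characteristic is zero or larger than $d$, so $f$ is separable and
tamely ramified. The Riemann--Hurwitz formula therefore gives
\begin{equation}\label{eq:RH}
\sum_{x\in R_f}e_f(x)=2d-2+|R_f|,\qquad |R_f|\leq 2d-2 .
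\end{equation}

\subsection{Models and reduction}

The following notion is due to Szpiro and West \cite[Definition 1.5]{SW}.

\begin{defn}\label{def:DGR}
The system $[f]_K$ has \emph{differential good reduction} (D.G.R.) at $v$
if some $\PGL_2(K)$-conjugate of $f$ extends to an endomorphism of
$\PP^1_{\ri{v}}$ that is separable on each fiber and whose critical locus
is \'etale over $\ri{v}$. The \emph{critical locus} is the reduced closed
subscheme underlying the sum of the ramification and branch divisors.
\end{defn}

The conjugate is allowed to depend on $v$.

\subsection{Admissible maps}

Suppose that $K$ is a function field, and let $M_d$ be the coarse moduli
space over $k$ of degree $d$ maps up to conjugation \cite{SilSpace}. A map
$f/K$ gives a point $\Spec K\to M_d$, that is, a rational map
$\alpha:X\dashrightarrow M_d$. Let $E_f\subset K$ be the residue field at
the image of $\Spec K$. It is the function field of the closure of the
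image of $\alpha$.

\begin{defn}
Over a function field, $f$ is \emph{admissible} if $\alpha$ is
non-constant and separable onto its image; equivalently, if $K/E_f$ is a
finite separable extension. Over a number field, every map is admissible.
\end{defn}

This is the condition of \cite[\S1.3]{SW}. For function fields of
characteristic zero it says that $f$ is not isotrivial.

\subsection{Main result}

We shall prove \cite[Theorem 1.8]{SW}, which reads as follows.

\begin{thm}[Szpiro--West]\label{thm:Main}
Let $d$, $K$ and $S$ be as in Section \ref{ss:maps}. Let $\Sh(d,K,S)$ be
the set of $K$-dynamical systems $[f]_K$ of degree $d$ such that $f$ is
admissible, $|R_f|\geq3$, and $[f]_K$ has D.G.R. at every place outside
$S$. Then $\Sh(d,K,S)$ is finite.
\end{thm}

\begin{rem}
Here is the plan. Move three ramification points of $f$ to $0,1,\infty$.
The other points of $C_f$ become solutions of the unit equation in a fixed
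extension of $K$ (Section \ref{s:Auxiliary}). The normalized map is
recovered from these points by solving linear equations
(Section \ref{s:Rigidity}), and $[f]_K$ is recovered from the normalized
map and the Galois action on $R_f$ (Section \ref{s:Proof}). Over a function
field, the unit equation can have infinitely many solutions with
derivative zero. The same linear equations deal with this: if all the
points had derivative zero, then so would the coefficients of the
normalized map, and $f$ would not be admissible.
\end{rem}

\subsection{Relation to other work on Shafarevich-type theorems}

Szpiro and Tucker \cite{ST} proved a finiteness theorem of this kind over
number fields, allowing independent changes of coordinate on source and
target. Petsche \cite{Petsche} obtained finiteness up to conjugation in
certain families. The proof of Theorem \ref{thm:Main} in \cite{SW} has
four stages. Local models are glued into a $\PP^1$-bundle, which is
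trivialized on a cover. A finiteness theorem for divisors is proved by
means of $M_{0,n}$. Mori's description of the tangent space to a scheme of
morphisms leads from divisors back to maps. Finally, admissibility is
transferred from $f$ to $C_f$ through a morphism from each stratum of
$M_d$ to a moduli space of unordered points.

Over number fields, Silverman \cite{SilShaf} proved a more general
theorem, with an elementary uniqueness statement in place of Mori's
result. Juul, Krieger, Looper and Mavraki \cite{JKLM} extended his method
to $\PP^N$. These two papers start from a single coordinate in which the
marked points have good reduction at all $v\notin S$, and they classify
point sets up to $S$-integral automorphisms before turning to maps. They
do not treat function fields, for which we know of no proof besides
\cite{SW}.

Our proof keeps the two classical inputs common to \cite{SW,SilShaf,JKLM},
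namely the finiteness of extensions with restricted ramification and the
unit equation. It shortens the path from them to the theorem in two ways.
First, we read the uniqueness statement as linear algebra, so that it also
gives a field of definition. This replaces both Mori's theorem and the
comparison of moduli spaces. Second, we count the maps directly, by data
that do not depend on a $K$-coordinate. Each place can then be examined in
its own coordinate, so there are no models to glue and no point sets to
classify. We also use only the stated bound $p>2d-2$. As written,
\cite[Theorem 4.12]{SW} is applied in a case where it asks for
$p>(2d-2)!$, and the proof of \cite[Lemma 6.1]{SW} invokes $p>4d-4$.

No result of these papers is assumed in our proof, but several of their
ideas appear in it. Passing from point sets to the unit equation goes back
to Birch and Merriman \cite{BM}. The use of the inequality
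$\sum e_f(x)>2d$ comes from \cite{ST}. Proposition \ref{prop:rigidity}(1)
is a case of Silverman's uniqueness statement, and the form of degree $2d$
in its proof is used in \cite[\S4]{JKLM}. Writing a cross-ratio with
derivative zero as a product of two others is a device from
\cite[Proposition 4.3]{SW}, whose proof builds on \cite{EG}. Controlling
twists by Galois permutations follows \cite{Petsche},
\cite[Lemma 4.6]{SW} and \cite[Sublemma 8]{SilShaf}.

\subsection{Relation to elliptic curves and the unit equation}

Over a number field, Theorem \ref{thm:Main} applied to Latt\`es maps gives
Shafarevich's theorem for elliptic curves \cite[\S1.6]{SW}. That theorem,
applied to $y^2=x(x-1)(x-u)$, shows that $u$ and $1-u$ are both $S$-units
for only finitely many $u$. Thus any proof of Theorem \ref{thm:Main} must
either quote or reprove the finiteness theorem for the unit equation.

\section{Auxiliary finiteness results}\label{s:Auxiliary}

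We recall the two classical inputs, and then connect them with D.G.R.

\begin{thm}[Hermite--Minkowski, Grothendieck]\label{thm:fields}
Let $N$ be a positive integer not divisible by $\Char K$. Only finitely
many Galois extensions of $K$ in $\Kbar$ have degree dividing $N$ and are
unramified outside $S$.
\end{thm}

For number fields see \cite[Theorem III.2.13]{Neukirch}. For function
fields such extensions are tame, and the tame fundamental group of
$X\setminus S$ is topologically finitely generated, so it has finitely
many open subgroups of each index. Finite generation is
\cite[Expos\'e XIII, Corollaire 2.12]{SGA1} when $k$ is algebraically
closed. When $k$ is finite, add a lift of Frobenius to the generators of
the geometric group.

Let $L/K$ be finite and separable. Call $u\in L$ an \emph{exceptional
unit} if $u$ and $1-u$ are units at every place of $L$ not above $S$. If
$K$ is a function field, fix a non-zero $k$-derivation $\partial$ of $K$.
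It extends uniquely to the separable closure $K^{s}\subset\Kbar$.

\begin{thm}[Siegel--Mahler, Mason]\label{thm:units}
Let $\Lambda$ be the set of all exceptional units of $L$ if $K$ is a
number field, and the set of those with $\partial u\neq0$ if $K$ is a
function field. Then $\Lambda$ is finite.
\end{thm}

\begin{proof}
For number fields see \cite[Theorem 5.2.1]{BG}. For function fields we
recall the standard argument (cf.\ \cite{Mason,SilUnit}). Let $W$ be the
smooth complete curve over $\bar k$ with function field $L\bar k$, let
$g_W$ be its genus, and let $T\subset W$ be the set of points above $S$.
An element $u\in\Lambda$ is not constant, nor a $p$-th power in
characteristic $p$. It is therefore a separable morphism $W\to\PP^1$, say
of degree $n$. Its fibers over $0,1,\infty$ lie in $T$, so
Riemann--Hurwitz gives $2g_W-2\geq-2n+(3n-|T|)$. This bounds $n$ and
leaves finitely many possibilities for the divisors of $u$ and $1-u$.
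These two divisors determine $u$, because $au+b(1-u)=1$ with
$a,b\in\bar k$ forces $a=b=1$.
\end{proof}

\begin{lem}\label{lem:L}
There is a finite Galois extension $L/K$ such that, whenever
$[f]_K\in\Sh(d,K,S)$, we have $C_f\subset\PP^1(L)$ and every cross-ratio
of four distinct points of $C_f$ is an exceptional unit of $L$.
\end{lem}

\begin{proof}
Let $K_f$ be the field generated over $K$ by the points of $C_f$, and fix
$v\notin S$. Conjugating $f$ over $K$ changes neither $K_f$ nor the
cross-ratios. We may therefore assume that $C_f$ is the set of
$\Kbar$-points of a closed subscheme $\mathcal C\subset\PP^1_{\ri{v}}$
that is \'etale over $\ri{v}$. Being proper, $\mathcal C$ is finite
\'etale. Hence $K_f/K$ is Galois and unramified at $v$, and for each place
$w\mid v$ of $K_f$ the scheme $\mathcal C$ splits over $\ri{w}$ into
disjoint sections.

Write four distinct points of $C_f$ as $[a_i:b_i]$, with
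$a_i,b_i\in\ri{w}$ coprime. Disjointness says that $[ij]=a_ib_j-a_jb_i$ is
a unit at $w$ for $i\neq j$. So the cross-ratio
\[
u=\frac{[13][24]}{[14][23]}
\]
is a unit at $w$. So is $1-u$, which is the cross-ratio of the same points
in another order.

Since $f$ is defined over $K$, the field $K_f$ is generated by $R_f$
alone. Thus $\Gal(K_f/K)$ permutes $R_f$ faithfully, and by \eqref{eq:RH}
its order divides $N=(2d-2)!$, which is not divisible by $\Char K$. By
Theorem \ref{thm:fields} there are finitely many fields $K_f$. Let $L$ be
their compositum.
\end{proof}

\section{Rigidity}\label{s:Rigidity}

\begin{prop}\label{prop:rigidity}
Let $g$ be a map of degree $d$ over $\Kbar$ whose distinct ramification
points are $x_1,\dots,x_r$, with $r\geq3$.
\begin{enumerate}
\item Among maps of degree $d$, the map $g$ is determined by the triples
$(x_i,\,g(x_i),\,e_g(x_i))$.
\item If $F\subset\Kbar$ is a subfield with $C_g\subset\PP^1(F)$, then $g$
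is defined over $F$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $g=[P:Q]$ with $P,Q$ coprime binary forms of degree $d$. Put
$g(x_i)=[a_i:b_i]$ and $e_i=e_g(x_i)$. Consider the following homogeneous
linear conditions on a pair $(A,B)$ of binary forms of degree $d$:
\begin{equation}\label{eq:linear}
b_iA-a_iB\ \text{ vanishes to order at least $e_i$ at $x_i$}
\qquad(1\leq i\leq r).
\end{equation}
The pair $(P,Q)$ is a solution. For any solution $(A,B)$, the identities
\begin{align*}
a_i(PB-QA)&=(b_iP-a_iQ)A-(b_iA-a_iB)P,\\
b_i(PB-QA)&=(b_iP-a_iQ)B-(b_iA-a_iB)Q
\end{align*}
show that $PB-QA$ vanishes to order at least $e_i$ at each $x_i$. This
form has degree $2d$, while $\sum e_i=2d-2+r>2d$ by \eqref{eq:RH}. So
$PB=QA$, and by coprimality $(A,B)$ is a scalar multiple of $(P,Q)$.

This proves (1), since \eqref{eq:linear} depends only on the triples. In
(2), the system \eqref{eq:linear} can be written with coefficients in $F$.
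It has a non-zero solution over $\Kbar$, hence one over $F$, and that
solution defines $g$.
\end{proof}

Part (2) needs no separability hypothesis on $\Kbar/F$. We can therefore
apply it to the kernel of $\partial$ in every characteristic.

\begin{cor}\label{cor:moving}
Let $K$ be a function field and let $f/K$ be admissible of degree $d$,
with $|R_f|\geq3$. If $\gamma\in\PGL_2(\Kbar)$ and
$\gamma(C_f)\subset\PP^1(K^s)$, then $\gamma(C_f)$ contains a point
$u\neq\infty$ with $\partial u\neq0$.
\end{cor}

\begin{proof}
Otherwise, by Proposition \ref{prop:rigidity}(2), the map
$g=\gamma f\gamma^{-1}$ is defined over the field
$F=\{a\in K^s:\partial a=0\}$, which contains $k$. The maps $f$ and $g$
give the same $\Kbar$-point of $M_d$. This point is thus $F$-rational,
which means that $E_f\subset F$. But a derivation that vanishes on $E_f$
vanishes on its separable algebraic extension $K$, contrary to the choice
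of $\partial$.
\end{proof}

\section{Proof of Main Theorem}\label{s:Proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Take $L$ from Lemma \ref{lem:L} and $\Lambda\subset L$ from Theorem
\ref{thm:units}, and form the finite set
\[
Y=\{0,1,\infty\}\cup\Lambda\cup\{\lambda\mu:\lambda,\mu\in\Lambda\}.
\]
For each class in $\Sh(d,K,S)$, choose a representative $f$ and a
numbering $x_1,\dots,x_r$ of $R_f$. Let $\gamma\in\PGL_2(L)$ send
$x_1,x_2,x_3$ to $0,1,\infty$.

We claim that $\gamma(C_f)\subset Y$. For distinct
$z,u\in\gamma(C_f)\setminus\{0,\infty\}$, the quotient $z/u$ is the
cross-ratio of $0,\infty,z,u$, so it is an exceptional unit by Lemma
\ref{lem:L}. Taking $u=1$, we see that every
$z\in\gamma(C_f)\setminus\{0,1,\infty\}$ is an exceptional unit. Hence
$z\in\Lambda$, unless $K$ is a function field and $\partial z=0$. In that
case take $u$ from Corollary \ref{cor:moving}. Then $u\neq0,1,z$ and
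$\partial(z/u)=-z\,\partial u/u^2\neq0$. So $u$ and $z/u$ both lie in
$\Lambda$, and their product $z$ lies in $Y$. This proves the claim.

The group $\Gal(L/K)$ permutes $R_f$. Define
$\rho:\Gal(L/K)\to\mathfrak S_r$ by $\sigma(x_i)=x_{\rho(\sigma)i}$, and
attach to $f$ the list
\begin{equation}\label{eq:list}
r,\qquad \rho,\qquad
\bigl(\gamma(x_i),\ \gamma(f(x_i)),\ e_f(x_i)\bigr)_{1\leq i\leq r}.
\end{equation}
There are finitely many possible lists, since $r\leq2d-2$ and each triple
lies in $Y\times Y\times\{2,\dots,d\}$. It remains to show that the list
determines $[f]_K$.

Suppose that $f'$, with points $x_i'$ and normalization $\gamma'$, has the
same list \eqref{eq:list}. By Proposition \ref{prop:rigidity}(1) we have
$\gamma f\gamma^{-1}=\gamma'f'\gamma'^{-1}$. So
$\delta=\gamma'^{-1}\gamma\in\PGL_2(L)$ satisfies
$f'=\delta f\delta^{-1}$ and $\delta(x_i)=x_i'$ for all $i$. For
$\sigma\in\Gal(L/K)$ we find
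\[
{}^{\sigma}\delta\,(\sigma x_i)=\sigma(x_i')=x'_{\rho(\sigma)i}
=\delta(\sigma x_i).
\]
Thus ${}^{\sigma}\delta$ and $\delta$ agree at three or more points, and
so they are equal. If we scale a matrix for $\delta$ so that one entry is
$1$, all its entries are fixed by $\Gal(L/K)$. Hence
$\delta\in\PGL_2(K)$ and $[f']_K=[f]_K$.
\end{proof}

\end{document}
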